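\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\qed}{\hfill{$\rule{6pt}{6pt}$}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\par\medskip}
\numberwithin{equation}{section}

\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rpub}{{\mathsf R}^{1,\mathsf{pub}}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\mcX}{{\mathcal X}}
\newcommand{\mcY}{{\mathcal Y}}
\newcommand{\mcZ}{{\mathcal Z}}
\newcommand{\mcP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}

\title{{\bf The strong direct product theorem for one-way communication
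follows from an exchange argument}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a relation $f \subseteq \mcX \times \mcY \times \mcZ$, write $\Rpub_{1/3}(f)$
for its public coin one-way communication complexity with worst case error $1/3$.
Jain proved that a one-way protocol with $o(k \cdot \Rpub_{1/3}(f))$ bits solves
$k$ copies of $f$ with probability at most $2^{-\Omega(k)}$. We give a short
elementary proof of this theorem, with explicit constants and no additive loss.

We start from the observation that overwriting one message of an optimal protocol
for a single copy cannot improve it. This yields a weighted moment inequality,
which passes to $k$ copies by induction. The proof uses no entropy, no
conditioning on success and no message compression. Apart from convexity, it
relies only on Yao's principle.
\end{abstract}

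\section{Introduction}
\label{sec:intro}

Fix a relation $f \subseteq \mcX \times \mcY \times \mcZ$. Alice holds
$x \in \mcX$, Bob holds $y \in \mcY$, and they share random coins. After one
message from Alice, Bob must name a $z$ with $(x,y,z) \in f$. The fewest bits
with which this can be done, with error at most $\eps$ on every input, is
$\Rpub_\eps(f)$. In the relation $f^k$ the players receive $k$ input pairs and
all $k$ answers must be right. Treating the pairs separately costs $k$ times as
much and may succeed with probability only $(1-\eps)^k$. Jain~\cite{Jai10,Jai15}
proved that no protocol does substantially better:
$\Rpub_{1-2^{-\Omega(k)}}(f^k) \geq \Omega(k \cdot \Rpub_{1/3}(f))$.
We reprove his theorem in the following form.

\begin{theorem}
\label{thm:main}
For every relation $f$ and every integer $k \geq 1$,
$$ \Rpub_{1-2^{-k/48}}(f^k) \;\geq\; \frac{k}{192} \cdot \Rpub_{1/3}(f) \enspace . $$
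\end{theorem}

Our tool is a \emph{weight}, a function on Alice's inputs that bounds the $p$th
moment of Bob's chance of success, for some $p$ slightly above $1$. Weights have
three properties, each with a short proof. A weight of small mean rules out
short protocols, by Jensen's inequality. A hard relation has a weight of mean
bounded below $1$, which can be written down directly from an optimal protocol.
Finally, a product of weights is a weight for the product of the relations.
The main idea lies in the second property. If a protocol has $N$ messages and
Bob reinterprets a suitable one of them on a set $B$ of his inputs, then the
damage is at most $\Pr[Y \in B]/N$. So an optimal protocol must already do almost
as well on any rectangle as any single message could (Claim~\ref{claim:exchange}).

Jain's proof extends the work of Jain, Klauck and Nayak~\cite{JKN08} on product
distributions. It has two halves. One conditions on success in some coordinates,
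breaks the correlation between the players with auxiliary variables, and finds a
further coordinate by estimates on relative entropy. The other characterizes
$\Rpub$ by a conditional min-entropy bound, using a greedy decomposition of the
input distribution and the compression scheme of Braverman and Rao~\cite{BR11}.
The extensions to bounded rounds~\cite{JPY12,BRWY13} and to quantum
messages~\cite{JK21} also condition on success and then compress. Here
Theorem~\ref{thm:product} replaces the first half and Theorem~\ref{thm:weight}
the second; the characterization is not needed. Exponential strong converses
in information theory~\cite{Ooh18,TW20,Wat25}, and Suruga's recent threshold
theorem for interactive protocols~\cite{Sur26}, are closely related. They measure
a single copy by an information quantity, so they leave open the comparison with
its communication complexity.

Several of our ingredients are familiar. Bounding a success probability by a
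moment goes back to Arimoto~\cite{Ari73}. Multiplying norm inequalities one
coordinate at a time is standard in hypercontractivity~\cite{Bon70,Bec75}, and our
induction is a functional form of fixing Alice's earlier inputs and Bob's later
ones, as in~\cite{BR11}. Multiplicative relaxations were used for parallel
repetition by Dinur and Steurer~\cite{DS14} and for query complexity by Ben-David
and Blais~\cite{BB25}. Xu~\cite{Xu26} recently used a moment argument to reprove
the theorem of~\cite{JKN08} for product distributions without selecting
coordinates. Claim~\ref{claim:exchange} is in the spirit of Impagliazzo's
hard-core lemma~\cite{Imp95}. What we believe to be new is the exchange argument
and the weight it produces, which handle arbitrary input distributions without
any simulation of messages.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:weights} defines
weights, and Section~\ref{sec:exchange} constructs one from an optimal protocol.
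Section~\ref{sec:dpt} proves the direct product theorem, for every error $\eps$.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Probability}
All sets of inputs and outputs are finite, and logarithms are to base $2$. Given
a distribution $\mu$ on $\mcX \times \mcY$, we let $XY \sim \mu$ and write
$\mu(x|y) = \Pr[X=x \mid Y=y]$. Anything conditioned on an event of probability
zero is taken to be $0$. Inside an expectation, functions on $\mcX$ are evaluated
at $X$ and functions on $\mcY$ at $Y$. The product of $k$ copies of $\mu$ is
$\mu^k$, and $\one_A$ is the indicator of $A$. Convexity of $r \mapsto r^p$ is
used in two forms.

\begin{fact}
\label{fact:convex}
Let $p > 1$.
\begin{enumerate}
\item (Jensen) $(\E[U])^p \leq \E[U^p]$ for every random variable $U \geq 0$.
\item (Tangent at $s$) $p\, r s^{p-1} - (p-1) s^p \leq r^p$ for all reals $r,s \geq 0$.
\end{enumerate}
\end{fact}

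\subsection*{One-way communication complexity}
We assume that every input pair has a valid answer, and we write $f(x,y,z) = 1$
if $(x,y,z) \in f$ and $f(x,y,z) = 0$ otherwise. The relation $f_1 \times f_2$ has
indicator $f_1(x_1,y_1,z_1) f_2(x_2,y_2,z_2)$, and $f^k$ is the product of $k$
copies of $f$. A deterministic $c$-bit protocol consists of a map
$M : \mcX \to \{0,1\}^c$ for Alice and a map
$\{0,1\}^c \times \mcY \to \mcZ$ for Bob. A public coin protocol is a distribution
over deterministic ones. The least $c$ for which some deterministic $c$-bit
protocol errs with probability at most $\eps$ under $\mu$ is
$\sD^{1,\mu}_\eps(f)$. We quote one result; see~\cite[Theorem~3.20]{KN97}.

\begin{lemma}[Yao's principle]
\label{lem:yao}
$\Rpub_\eps(f) = \max_\mu \sD^{1,\mu}_\eps(f)$.
\end{lemma}

\section{Weights}
\label{sec:weights}

Fix a relation $f$, a distribution $\mu$ on its inputs, and a real $p>1$.

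\begin{definition}[Best response]
For $a : \mcX \to [0,\infty)$, define $Ta : \mcY \to [0,\infty)$ by
$$ (Ta)(y) \defeq \max_{z \in \mcZ} \sum_{x} \mu(x|y)\, f(x,y,z)\, a(x) \enspace . $$
\end{definition}

Suppose $a$ indicates the inputs on which Alice sends a certain message. Then
$(Ta)(y)$ is the largest possible probability, given $Y=y$, that she sends it and
Bob answers correctly.

\begin{definition}[Weight]
A function $w : \mcX \to [0,\infty)$ is a $p$-weight for $(f,\mu)$ if
$$ \E[(Ta)^p] \leq \E[w\, a^p] \qquad \mbox{for all } a : \mcX \to [0,\infty) \enspace . $$
\end{definition}

The constant $1$ is always a weight. Weights of smaller mean give lower bounds.

\begin{lemma}
\label{lem:success}
If $w$ is a $p$-weight for $(f,\mu)$, and a deterministic $c$-bit protocol for $f$
succeeds with probability $\sigma$ under $\mu$, then
$\sigma^p \leq 2^{c(p-1)}\, \E[w]$.
\end{lemma}

\begin{proof}
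Let $a_m$ be the indicator of $\{x : M(x)=m\}$. Then
$\sigma \leq \sum_m \E[Ta_m]$ and $\sum_m a_m^p = 1$. Jensen's inequality, applied
to $Y$ and an independent uniform $m \in \{0,1\}^c$, gives
$$ (2^{-c}\sigma)^p \;\leq\; 2^{-c} \sum_m \E[(Ta_m)^p]
   \;\leq\; 2^{-c} \sum_m \E[w\, a_m^p] \;=\; 2^{-c}\, \E[w] \enspace . $$
\end{proof}

\section{A weight from an optimal one-way protocol}
\label{sec:exchange}

The harder $f$ is, the closer to $1$ we can take $p$.

\begin{theorem}
\label{thm:weight}
Let $0<\eps<1$ and suppose $d = \sD^{1,\mu}_\eps(f) \geq 1$. Put
$$ t = \max\left\{1,\ \frac{d - \log(1/\eps) - 4}{2}\right\}
   \qquad \mbox{and} \qquad p = 1 + \frac1t \enspace . $$
Then $(f,\mu)$ has a $p$-weight $w$ with $\E[w] \leq 1 - \eps/4$.
\end{theorem}

\begin{proof}
First let $t=1$, so that $p=2$. Take $w(x) = \E[(T1)(Y) \mid X=x]$. By
Cauchy--Schwarz, $(Ta)(y)^2 \leq (T1)(y) \cdot \E[a^2 \mid Y=y]$, and averaging
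over $y$ shows that $w$ is a $2$-weight. Its mean $\E[T1]$ is the success
probability of the best $0$-bit protocol, which is below $1-\eps$ since $d \geq 1$.

Now let $t>1$. Put $N = 2^{d-1}$, so that $4^{t+1} = \eps N/2$. Let $\mcP$ have
the highest success probability under $\mu$ among all deterministic
$(d-1)$-bit protocols, and let
$$ \alpha(x) = \Pr[\mcP \mbox{ succeeds} \mid X=x] \enspace . $$
By the definition of $d$ we have $\E[\alpha] < 1-\eps$. The optimality of $\mcP$
enters through the next claim, whose proof follows this one.

\begin{claim}[Exchange]
\label{claim:exchange}
Let $g : \mcY \to \mcZ$ and $F = f(X,Y,g(Y))$. For all $u : \mcX \to [0,\infty)$
and $v : \mcY \to [0,\infty)$,
$$ \E[F \min\{u,v\}] \;\leq\; \E[\alpha\, u] + \frac{1}{N}\, \E[v] \enspace . $$
\end{claim}

To pass from minima to moments, note that for all reals $r,s \geq 0$,
\begin{equation}
\label{eq:scalar}
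p\, r s^{p-1} - (p-1) s^p \;\leq\; \tfrac12\, r^p + \tfrac12 \min\{r^p,\ 4^{t+1} s^p\} \enspace .
\end{equation}
Indeed, $4^{t+1}s^p = (4^t s)^p$. If $r \leq 4^t s$, the right side equals $r^p$
and Fact~\ref{fact:convex} applies. Otherwise $s^{p-1} \leq r^{p-1}/4$, so the
left side is at most $p\, r^p/4 \leq r^p/2$.

Given $a : \mcX \to [0,\infty)$, put $b = Ta$, and let $g(y)$ be an answer attaining
the maximum in $(Ta)(y)$. With $F$ as in the claim, $\E[F a \mid Y] = b(Y)$, and
hence $\E[F a\, b^{p-1}] = \E[b^p]$. Therefore
\begin{align*}
\E[b^p] &= p\, \E[F a\, b^{p-1}] - (p-1)\, \E[b^p] \\
 &\leq \E\big[F \cdot \big(p\, a\, b^{p-1} - (p-1)\, b^p\big)\big]
   && \mbox{(since $F \leq 1$)} \\
 &\leq \tfrac12\, \E[a^p] + \tfrac12\, \E\big[F \min\{a^p,\ 4^{t+1} b^p\}\big]
   && \mbox{(by \eqref{eq:scalar} and $0 \leq F \leq 1$)} \\
 &\leq \tfrac12\, \E[(1+\alpha)\, a^p] + \tfrac{\eps}{4}\, \E[b^p]
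   && \mbox{(by Claim~\ref{claim:exchange} and $4^{t+1} = \eps N/2$).}
\end{align*}
Moving the last term to the left shows that
$$ w = \frac{1+\alpha}{2-\eps/2} $$
is a $p$-weight. Its mean is at most $(2-\eps)/(2-\eps/2) \leq 1-\eps/4$.
\end{proof}

\begin{proofof}{Claim~\ref{claim:exchange}}
Begin with $u = \one_A$ and $v = \one_B$, where $A \subseteq \mcX$ and
$B \subseteq \mcY$. Let $M$ be Alice's map in $\mcP$. There are $N$ messages, so
for one of them, say $m$, the event $G = \{M(X) = m,\ Y \in B\}$ has probability
at most $\Pr[Y \in B]/N$. Make two changes to $\mcP$.
\begin{enumerate}
\item Alice sends $m$ whenever $x \in A$.
\item Bob answers $g(y)$ whenever he receives $m$ and $y \in B$.
\end{enumerate}
The new protocol also uses $d-1$ bits. It answers $g(Y)$ on $A \times B$, and it
answers as $\mcP$ does unless $X \in A$ or $G$ occurs. So its success probability
is at least
$$ \E[F \one_A \one_B] + \Big( \Pr[\mcP \mbox{ succeeds}] - \E[\alpha \one_A] - \Pr[G] \Big) \enspace . $$
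This cannot exceed $\Pr[\mcP \mbox{ succeeds}]$, and so
$\E[F \one_A \one_B] \leq \E[\alpha \one_A] + \E[\one_B]/N$.

For general $u$ and $v$, apply this inequality to $A = \{x : u(x) > \tau\}$ and
$B = \{y : v(y) > \tau\}$, and integrate over $\tau \in [0,\infty)$. The functions
$\one_A \one_B$, $\one_A$ and $\one_B$ integrate to $\min\{u,v\}$, $u$ and $v$
respectively.
\end{proofof}

\section{The strong direct product theorem}
\label{sec:dpt}

The last ingredient is that weights multiply. Its proof closes the section.

\begin{theorem}[Product of weights]
\label{thm:product}
If $w_i$ is a $p$-weight for $(f_i,\mu_i)$ for $i=1,2$, then $w_1(x_1)\, w_2(x_2)$
is a $p$-weight for $(f_1 \times f_2,\ \mu_1 \otimes \mu_2)$.
\end{theorem}

The main theorem follows, for any error parameter.

\begin{theorem}[Strong direct product]
\label{thm:dpt}
Let $f$ be a relation, $0<\eps<1$ and $k \geq 1$. Write $d = \Rpub_\eps(f)$ and
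$\ell = \log(1/\eps)$. Then
$$ \Rpub_{1-2^{-\eps k/16}}(f^k) \;\geq\;
   \frac{\eps k}{8} \cdot \max\left\{ \frac{d}{\ell+6},\ \frac{d-\ell-4}{2} \right\} \enspace . $$
\end{theorem}

\begin{proof}
We may assume $d \geq 1$. By Lemma~\ref{lem:yao} there is a $\mu$ with
$\sD^{1,\mu}_\eps(f) = d$. Take $t$, $p$ and $w$ from Theorem~\ref{thm:weight}. By
Theorem~\ref{thm:product} and induction, $w(x_1) \cdots w(x_k)$ is a $p$-weight for
$(f^k,\mu^k)$. Its mean is at most $(1-\eps/4)^k \leq 2^{-\eps k/4}$.

Consider a $c$-bit public coin protocol for $f^k$ that succeeds with probability
at least $2^{-\eps k/16}$ on every input. Fix its coins so that its success
probability $\sigma$ under $\mu^k$ is at least this large. Since $p \leq 2$,
Lemma~\ref{lem:success} gives
$$ 2^{-\eps k/8} \;\leq\; \sigma^p \;\leq\; 2^{c/t - \eps k/4} \enspace . $$
Hence $c \geq \eps k t/8$. Finally $t \geq (d-\ell-4)/2$, and because $t \geq 1$
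also $d \leq 2t+\ell+4 \leq (\ell+6)\,t$.
\end{proof}

Theorem~\ref{thm:main} is the case $\eps = 1/3$, where $\ell+6 < 8$. The version
for general error in~\cite[Theorem~5.2]{Jai10} follows as well. It states that
$\Rpub_{1-\delta'}(f^k) \geq \delta k d/\kappa - k$ for a constant $\kappa$, where
$0 < 200\sqrt{\delta} < \eps < 1/2$ and
$\delta' = (1-\eps/10)^{\lfloor \delta k \rfloor} + 2^{-k}$. In this range
$\delta \leq \eps/16$, $\ \delta' \geq 2^{-\eps\delta k} \geq 2^{-\eps k/16}$ and
$\eps(\ell+4) \leq 16$. So the second term of the maximum gives that statement
with $\kappa = 1$.

\medskip

\begin{proofof}{Theorem~\ref{thm:product}}
Let $T_1$, $T_2$ and $T$ be the best response maps of the two factors and of their
product. Let $X_1Y_1 \sim \mu_1$ and $X_2Y_2 \sim \mu_2$ be independent. Given
$a(x_1,x_2) \geq 0$, define
$$ h(x_1,y_2) = \big(T_2\, a(x_1,\cdot)\big)(y_2) \enspace . $$
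In the expression
$$ (Ta)(y_1,y_2) = \max_{z_1,z_2} \sum_{x_1} \mu_1(x_1|y_1)\, f_1(x_1,y_1,z_1)
   \sum_{x_2} \mu_2(x_2|y_2)\, f_2(x_2,y_2,z_2)\, a(x_1,x_2) \enspace , $$
the inner sum is at most $h(x_1,y_2)$ for every $z_2$. Thus
$(Ta)(y_1,y_2) \leq \big(T_1\, h(\cdot,y_2)\big)(y_1)$. Now use the weight $w_1$
for each fixed value of $Y_2$, and then the weight $w_2$ for each fixed value
of $X_1$. By independence,
$$ \E[(Ta)^p] \;\leq\; \E\big[w_1(X_1)\, h(X_1,Y_2)^p\big]
   \;\leq\; \E\big[w_1(X_1)\, w_2(X_2)\, a(X_1,X_2)^p\big] \enspace . $$
\end{proofof}

\end{document}
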